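\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aA}{\mathfrak{A}}
\newcommand{\aC}{\mathfrak{C}}
\newcommand{\aD}{\mathfrak{D}}
\newcommand{\aG}{\mathfrak{G}}
\newcommand{\aM}{\mathfrak{M}}
\newcommand{\aT}{\mathfrak{T}}
\newcommand{\aV}{\mathfrak{V}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
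\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{intthm}{Theorem}
\newtheorem*{intcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{intdefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Andr\'e--Quillen Cohomology and the Product Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countably additive homology or cohomology theory on a category of
operadic algebras in a stable setting factors uniquely through the
cotangent complex. For $E_\infty$ ring spectra over $B$, additivity can
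be dropped altogether exactly when $B$ is rational; for $E_d$ ring
spectra with $d$ finite, it can always be dropped. We also find the
exact number of suspensions after which augmented $E_d$ algebras become
free, proving the Triviality Conjecture of Heuts and Land.
\end{abstract}

\maketitle

\section*{Introduction}

The axioms for a cohomology theory are of two kinds. Homotopy
invariance, exactness, and excision concern finite diagrams, whereas
Milnor's Product Axiom concerns coproducts of arbitrary size. Basterra
and Mandell \cite[Theorem~1]{BM} proved that the theories satisfying all
four axioms on commutative $R$-algebras over $B$ form a category
equivalent to the homotopy category of $B$-modules, by way of
topological Andr\'e--Quillen cohomology. Their proof begins with Brown's
theorem, and so it uses both the full Product Axiom and a set of compact
generators. In this paper we remove the compactness and determine how
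much of the Product Axiom is needed. We therefore keep that axiom
separate from the others.

\begin{intdefn}
Let $\aC$ be a presentable $\infty$-category and $\aA$ an abelian
category. We write $(X,A)$ for a map $A\to X$ in $\aC$, and we abbreviate
$(X,\emptyset)$ to $X$. A \emph{theory} on $\aC$ with values in $\aA$ is
a sequence of contravariant functors $h^q$, $q\in\bZ$, from such pairs to
$\aA$, with natural maps $\delta\colon h^q(A)\to h^{q+1}(X,A)$, subject
to two conditions:
\begin{enumerate}
\item (Exactness) Each pair gives an exact sequence
\[
\cdots\to h^q(X,A)\to h^q(X)\to h^q(A)\to h^{q+1}(X,A)\to\cdots.
\]
\item (Excision) For all maps $X\leftarrow A\to A'$, the induced map
$h^q(X\amalg_AA',A')\to h^q(X,A)$ is an isomorphism.
\end{enumerate}
Maps of theories are natural transformations commuting with $\delta$. A
theory is \emph{additive} if $h^q(\coprod X_\alpha)\to\prod
h^q(X_\alpha)$ is an isomorphism for all families, and \emph{countably
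additive} if this holds for countable families. A \emph{cohomology
theory} is a theory with values in $\Ab$, and a \emph{homology theory} is
a theory with values in $\Ab^\op$.
\end{intdefn}

Homotopy invariance is built into this definition, and additivity for
finite families follows from the axioms. The homology and cohomology
theories of \cite{BM} are the additive ones.

\medskip

Throughout, $\aV$ is a presentably symmetric monoidal stable
$\infty$-category, $\oO$ is an operad in spaces or in $\aV$, and $B$ is
an $\oO$-algebra in $\aV$. We put
\[
\aC=\Alg_\oO(\aV)_{/B},\qquad \aD=\Alg_\oO(\aV)_{B//B},
\]
and we let $\aM$ be the $\infty$-category of operadic $B$-modules. There
is a free algebra functor $F\colon\aM\to\aD$ and a derived
indecomposables functor $Q\colon\aD\to\aM$; see Section~\ref{secmod}. The
cotangent complex of a pair in $\aC$, with scalars extended to $B$, is
\[
L(X,A)=Q(B\amalg_AX).
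\]
A theory $k$ on $\aM$ gives a theory $L^*k$ on $\aC$ by
$(L^*k)^q(X,A)=k^q(L(X,A))$. For $k^q=\Ext^q(-,M)$ this is
Andr\'e--Quillen cohomology with coefficients in $M$. The main case of
\cite{BM} is $\aV=\Mod_R$ and $\oO=E_\infty$.

Basterra and Mandell also identify $\aM$ with the stabilization of $\aD$,
and they treat other operads of spaces acting on $R$-modules
\cite[Theorems~3 and~8.1]{BM}. The identification of the stabilization,
which has a precursor in work of Schwede \cite{Sch}, has since been
extended by Lurie \cite[7.3.4.13]{HA}, Francis \cite{Francis}, and
Harpaz, Nuiten, and Prasma \cite{HNP}. These results describe the
theories that come from spectrum objects. A theory that fails the Product
Axiom does not come from one. Our first theorem classifies a larger class
of theories.

\begin{intthm}\label{intmain}
Let $\aA$ be an abelian category with exact countable products. For all
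$\aV$, $\oO$, and $B$, the functor $L^*$ is an equivalence from the
category of countably additive $\aA$-valued theories on $\aM$ to the
category of countably additive $\aA$-valued theories on $\aC$. When $\aA$
is $\Ab$ or $\Ab^\op$, it restricts to an equivalence between the
additive theories.
\end{intthm}

For an example that is countably additive but not additive, take the
countably supported elements in an uncountable product of copies of
$\Ext^*(-,M)$, with $M\neq0$. The proof of Theorem~\ref{intmain} uses no
representability theorem. Applying one afterwards, in $\aM$, gives the
following consequence.

\begin{intcor}
For all $\aV$, $\oO$, and $B$, Andr\'e--Quillen cohomology is an
equivalence from $\Ho\aM$ to the category of additive cohomology theories
on $\aC$.
\end{intcor}

Theorem~\ref{intmain} and its corollary contain Theorems~1 and~2 of
\cite{BM} and their operadic versions. They also apply to sheaves of ring
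spectra and to spectral Lie algebras in $T(n)$-local spectra, which model
$v_n$-periodic spaces \cite{Heuts}.

One would like Theorem~\ref{intmain} with no additivity hypothesis at
all. The next theorem says exactly when this is true for the operads
$E_d$. We call $B$ \emph{rational} if every nonzero integer acts
invertibly on its underlying object.

\begin{intthm}\label{intsharp}
Let $\oO=E_d$ with $1\leq d\leq\infty$.
\begin{enumerate}
\item If $d$ is finite or $B$ is rational, then for every abelian
category $\aA$, the functor $L^*$ is an equivalence from the category of
all $\aA$-valued theories on $\aM$ to that of all $\aA$-valued theories
on $\aC$.
\item If $d=\infty$ and $B$ is not rational, then there are a cohomology
theory and a homology theory on $\aC$ that are not isomorphic to $L^*k$
for any $k$.
\end{enumerate}
\end{intthm}

In case (ii) we do not classify the additional theories. For a general
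operad, the question is governed by one number. Define the
\emph{stabilization length} $\ell(B)$ to be the least $n\geq0$ for which
there is a natural isomorphism
\[
\Sigma^nX\iso F\Sigma^nQX
\]
of functors on $\Ho\aD$, and put $\ell(B)=\infty$ if there is no such
$n$. Here and below, suspensions and loop objects of algebras are formed
in the category of algebras.

\begin{intthm}\label{intcrit}
For any $\aV$, $\oO$, and $B$, the following are equivalent:
\begin{enumerate}
\item Every cohomology theory on $\aC$ is isomorphic to some $L^*k$.
\item Every homology theory on $\aC$ is isomorphic to some $L^*k$.
\item For every $\aA$, the functor $L^*$ is an equivalence on the
categories of all $\aA$-valued theories.
\item $\ell(B)$ is finite.
\end{enumerate}
\end{intthm}

Heuts and Land \cite[\S2.3]{HL} proved that the $d$-fold suspension of an
$E_d$ algebra augmented over the unit is naturally free. The same bound
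holds over any base, and it is optimal in every case that is not
rational.

\begin{intthm}\label{intlength}
Let $\oO=E_d$ with $1\leq d\leq\infty$, and let $B\neq0$. Then
$\ell(B)=1$ if $B$ is rational, and $\ell(B)=d$ otherwise.
\end{intthm}

We call an object of a pointed presentable $\infty$-category
\emph{trivial} if it is the zeroth object of a spectrum object. In $\aD$
these are the trivial square-zero extensions of $B$. For any operad of
spaces, a uniform bound on $\ell$ can be tested on a single algebra.

\begin{intthm}\label{inttest}
Let $\oO$ be an operad in spaces, $R$ an $E_\infty$ ring, and $n\geq0$.
Then $\ell(B)\leq n$ for every $R$-linear $\aV$ and every $B$ if and only
if the cochain algebra $C^*(S^n;R)$ is trivial in
$\Alg_\oO(\Mod_R)_{R//R}$.
\end{intthm}

The lower bound in Theorem~\ref{intlength} comes from the following
theorem about the reduced cochains on a sphere.

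\begin{intthm}\label{inttriv}
Let $n\geq1$ and let $A$ be an $E_{n+1}$ ring spectrum. The non-unital
$E_{n+1}$ ring spectrum $\tilde C^*(S^n;A)$ is trivial if and only if $A$
is rational.
\end{intthm}

As a consequence we obtain the Triviality Conjecture of \cite{HL}.

\begin{intcor}
Let $n\geq1$ and let $A$ be an $E_{n+2}$ ring spectrum. Then $C^*(S^n;A)$
is trivial as an augmented $E_{n+1}$ algebra in $A$-modules if and only
if $A$ is rational.
\end{intcor}

Heuts and Land proved the conjecture when $n\leq2$, when $A$ is bounded
below, when $A$ is $E_\infty$, and when $A\sma H\bF_p$ or $A\sma KU/p$ is
nonzero for some prime $p$. We share with them the use of Euler classes
and power operations. The new step is that a null homotopy of the Euler
class produces a splitting of a transfer, and this splitting takes the
place of the $K(1)$-local operation $\theta$. No chromatic homotopy
theory is required.

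\section{Reduced Theories and the Spanier--Whitehead Category}
\label{secred}

This section rewrites theories as functors on a triangulated category.
The material is standard. Here $\aC$ may be any presentable
$\infty$-category, and $\aD$ denotes its category of pointed objects.

A \emph{reduced theory} on $\aD$ is a sequence of contravariant functors
$\tilde h^q\colon\Ho\aD\to\aA$, exact on cofiber sequences, with natural
isomorphisms $\tilde h^q(X)\iso\tilde h^{q+1}(\Sigma X)$. Additivity is
defined using the coproducts of $\aD$. The following is the form of
\cite[1.2]{BM} that we need.

\begin{prop}\label{propred}
Theories on $\aC$ are equivalent to reduced theories on $\aD$. The
equivalence respects countable additivity if $\aA$ has exact countable
products, and additivity if $\aA$ has exact products.
\end{prop}

\begin{proof}
Given $h$, put $\tilde h^q(Y)=h^q(Y,*)$. Excision and the exact sequence
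of a triple make this a reduced theory. Given $\tilde h$, put
$h^q(X,A)=\tilde h^q(X/A)$, where $X/A=*\amalg_AX$, and define $\delta$
from the cofiber sequence $A_+\to X_+\to X/A\to\Sigma A_+$. Excision for
$(X,A)\to(X/A,*)$ shows that the two constructions are inverse. The
functor $(-)_+$ preserves coproducts, so additivity of $\tilde h$ implies
that of $h$. For the converse, a pointed object $Y$ is the cofiber of
$*_+\to Y_+$, and we apply the five lemma.
\end{proof}

The Spanier--Whitehead category $\SW(\aD)$ has objects $(X,m)$, with
$X\in\aD$ and $m\geq0$, and morphisms
\[
\SW((X,m),(Y,n))=\colim_j\,[\Sigma^{j-m}X,\Sigma^{j-n}Y].
\]
It is the homotopy category of the stable $\infty$-category
$\colim(\aD\xrightarrow{\Sigma}\aD\xrightarrow{\Sigma}\cdots)$, and the
functors $(-,m)$ to this colimit preserve finite colimits
\cite[\S C.1.1]{SAG}. We write $X$ for $(X,0)$. We have
$(X,m)\iso(\Sigma X,m+1)$, and every exact triangle is a shift of one
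coming from a cofiber sequence in $\aD$. The formula $H(X,m)=\tilde
h^m(X)$ therefore identifies reduced theories with cohomological functors
$H\colon\SW(\aD)^\op\to\aA$. We use this identification from now on. If
$\aD$ is stable, then $\SW(\aD)=\Ho\aD$.

A sequential colimit $\colim X_j$ in $\aD$ is the coequalizer of the
identity and the shift on $\bigvee X_j$. So a countably additive $H$ has
a Milnor exact sequence
\begin{equation}\label{eqmilnor}
0\to{\lim_j}^1\,H(\Sigma X_j,m)\to H(\colim X_j,m)\to\lim_jH(X_j,m)\to0,
\end{equation}
natural for maps of sequences in $\aD$. As usual, $\lim$ and $\lim^1$
denote the kernel and cokernel of the identity minus the shift on the
product.

Let $\Sp(\aD)$ be the $\infty$-category of spectrum objects
$E=\{E_n\simeq\Omega E_{n+1}\}$. The functor $\Sigma^\infty$ extends to
an exact functor
\[
Q\colon\SW(\aD)\to\Ho\Sp(\aD),\qquad [Q(X,m),E]=[X,E_m].
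\]
The structure maps $\Sigma E_n\to E_{n+1}$ make the objects $(E_n,n)$
into a sequence in $\SW(\aD)$, and for $Y=(X,m)$ we have a natural
bijection
\begin{equation}\label{eqind}
\colim_n\SW(Y,(E_n,n))\iso\colim_j\,[\Sigma^{j-m}X,E_j]\iso[QY,E].
\end{equation}
If $\Omega$ preserves sequential colimits in $\aD$, then $QY$ is given by
the usual formula
\begin{equation}\label{eqspec}
(QY)_n=\colim_{j\geq n}\Omega^{j-n}\Sigma^{j-m}X\qquad(n\geq m).
\end{equation}
Indeed, the right-hand sides form a spectrum object, and cofinality of
the diagonal $j=n$ shows that it has the required mapping property.

\section{Modules, Free Algebras, and Stabilization}\label{secmod}

We return to the notation of the introduction. The goal of this section
is the following proposition. It is known in the settings of
\cite{BM,HA,Francis,HNP}. We include a proof that covers operads in $\aV$
as well; its main calculation is that of \cite[2.8]{BM}.

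\begin{prop}\label{propstab}
The functor $\Omega$ preserves sequential colimits in $\aD$. There is a
colimit-preserving functor $F\colon\aM\to\aD$ such that $\Sigma^\infty
F\colon\aM\to\Sp(\aD)$ is an equivalence.
\end{prop}

We use three standard facts about algebras. They form a presentable
$\infty$-category, whose forgetful functor is conservative and preserves
limits and sifted colimits. The free algebra on $M$ is $\bP
M=\bigoplus_m(\oO(m)\otimes M^{\otimes m})_{h\Sigma_m}$. A
colimit-preserving symmetric monoidal functor under $\aV$ induces a
colimit-preserving functor on algebras that commutes with the free and
forgetful functors.

Let $I\colon\aD\to\aV$ be the fiber of the augmentation. It is
conservative and preserves limits and sifted colimits. This already
proves the first assertion of the proposition. The left adjoint of $I$ is
$PM=B\amalg\bP M$.

To define modules, let $\aG=\Fun(\bN,\aV)$ be the category of objects
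graded by weight, with the convolution product. Let $\aG_{\leq1}$ be its
quotient by the objects concentrated in weights at least $2$. We place
$B$ in weight zero.

\begin{defn}
Let $\aD^\gr\subset\Alg_\oO(\aG)_{B//B}$ and
$\aM\subset\Alg_\oO(\aG_{\leq1})_{B//B}$ be the full subcategories of
algebras whose augmentation is an equivalence in weight zero.
\end{defn}

Thus a module is, as usual, an object $M$ with a graded algebra structure
on $B\oplus M$ extending that of $B$. Both categories are presentable,
because passage to weight zero preserves limits and colimits. The
truncation $\tau\colon\aD^\gr\to\aM$ preserves limits and colimits, so it
has a left adjoint $\Sym$. Summing the weights gives a colimit-preserving
functor $\aD^\gr\to\aD$, and we define $F$ to be its composite with
$\Sym$.

Write $u$ for the weight one part, on either $\aD^\gr$ or $\aM$. The left
adjoints of $u$ are $P^\gr M=B\amalg\bP M$, with $M$ in weight one, and
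$\tau P^\gr$. Hence $\Sym\tau P^\gr\simeq P^\gr$ and $F\tau P^\gr\simeq
P$, and the unit $\id\to\tau\Sym$ is an equivalence on the free modules
$\tau P^\gr M$. Let $T_mM$ be the weight $m$ part of $P^\gr M$.

\begin{lem}\label{lemlin}
The functor $T_1$ preserves colimits, and
$\colim_k\Sigma^{-k}T_m\Sigma^kM\simeq0$ for $m\geq2$.
\end{lem}

\begin{proof}
Write $B$ as the realization of its bar resolution by free algebras. This
presents $T_m$ as a realization of functors of the form $M\mapsto(C\otimes
M^{\otimes m})_{h\Sigma_m}$. For $m=1$ such a functor preserves colimits.
For $m\geq2$ the colimit in question is
\[
(C\otimes M^{\otimes m}\otimes\colim_kS^{k\bar\rho})_{h\Sigma_m},
\]
where $\bar\rho$ is the reduced permutation representation. The space
$\colim_kS^{k\bar\rho}$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propstab}]
The functor $u\colon\aM\to\aV$ is monadic, with monad $T_1$. By the lemma
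it preserves colimits, and $\aM$ is stable. The functor
$G=I\Omega^\infty\colon\Sp(\aD)\to\aV$ is conservative and exact. It
preserves filtered colimits, which are computed levelwise, and hence all
colimits. Its left adjoint is $\Sigma^\infty P$.

Put $\Phi=\Sigma^\infty F$, and consider the natural map
\[
\nu_N\colon uN\to u\Sym N\to IFN\to G\Phi N.
\]
For $N=\tau P^\gr M$, formula \eqref{eqspec} identifies it with
\[
T_1M\to\colim_k\Sigma^{-k}\bigoplus_{m\geq1}T_m\Sigma^kM,
\]
which is an equivalence by the lemma. Since free modules generate $\aM$
under colimits, $\nu_N$ is an equivalence for all $N$. The map that
$\Phi$ induces on $\Map(\tau P^\gr M,N)$ is $\Map(M,\nu_N)$, so $\Phi$ is
fully faithful. Its image is closed under colimits and contains the
objects $\Sigma^\infty PM$. These generate $\Sp(\aD)$ because $G$ is
conservative.
\end{proof}

From now on we identify $\aM$ with $\Sp(\aD)$, so that
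$Q=\Sigma^\infty$ and $QF\simeq\id$. For $\oO=E_\infty$, this agrees with
the usual $B$-modules and cotangent complex by \cite[Theorems~3
and~4]{BM} and \cite[7.3.4.13]{HA}. We write $Z=\Omega^\infty$ for the
right adjoint of $Q$ and $U$ for the right adjoint of $F$, so that
$UZ\simeq\id$. We also write $F$ for the induced exact functor
$\Ho\aM\to\SW(\aD)$. Under Proposition~\ref{propred}, the functor $L^*$
becomes composition with $Q\colon\SW(\aD)\to\Ho\aM$.

\section{Proof of Theorem~\ref{intmain}}

The proof rests on a formula that recovers a theory from its values on
trivial algebras. For homology theories the formula is essentially
\cite[5.2]{BM}, whose proof uses exactness of sequential colimits. In
general we must show that the $\lim^1$ terms make no contribution.

Let $\aA$ have exact countable products, and let
$H\colon\SW(\aD)^\op\to\aA$ be a cohomological functor. Define a functor
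on $\Ho\aM$ by
\[
\hat H(E)=\lim_nH(E_n,n).
\]
By \eqref{eqind}, a map $QY\to E$ is represented by a map $Y\to(E_n,n)$,
and it induces a well-defined map $\hat H(E)\to H(Y)$. The identity of
$QY$ thus gives a map
\[
\rho_Y\colon\hat H(QY)\to H(Y),
\]
natural in $Y$ and in $H$.

\begin{lem}\label{lemlimit}
If $H$ is countably additive, then $\rho_Y$ is an isomorphism for all
$Y$.
\end{lem}

\begin{proof}
Let $Y=(X,m)$ and $X_j=\Sigma^{j-m}X$. For $n,j\geq m$, put
\[
Y_{n,j}=\begin{cases}(\Omega^{j-n}X_j,\,n)&n\leq j,\\ Y&n\geq j,\end{cases}
\]
using the identification $(X_n,n)\iso Y$. For $n\leq j$, define
$Y_{n,j}\to Y_{n,j+1}$ by applying $\Omega^{j-n}$ to the unit
$X_j\to\Omega X_{j+1}$. For $n<j$, define $Y_{n,j}\to Y_{n+1,j}$ by the
counit $\Sigma\Omega(\Omega^{j-n-1}X_j)\to\Omega^{j-n-1}X_j$. All the
remaining maps are identities. The square starting at $(n,j)$ commutes by
naturality of the counit if $n<j$, by a triangle identity if $n=j$, and
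trivially if $n>j$.

Let $\Pi=\prod_{n,j}H(Y_{n,j})$, and let $s$ and $t$ be its commuting
endomorphisms given by the transition maps in $n$ and in $j$. For fixed
$j$, the tower in $n$ is eventually constant at $H(Y)$. We therefore have
an exact sequence
\[
0\to\prod_jH(Y)\to\Pi\xrightarrow{1-s}\Pi\to0.
\]
On the first term $1-t$ is an epimorphism with kernel $H(Y)$. Write
\[
K_n=\lim_jH(Y_{n,j}),\qquad C_n={\lim_j}^1\,H(Y_{n,j}).
\]
Since countable products are exact, the kernel and cokernel of $1-t$ on
$\Pi$ are $\prod K_n$ and $\prod C_n$. The snake lemma gives an exact
sequence
\[
0\to H(Y)\to\prod K_n\xrightarrow{1-s}\prod K_n\to0\to
\prod C_n\xrightarrow{1-s}\prod C_n\to0.
\]
Thus the projection $\lim K_n\to H(Y_{m,m})=H(Y)$ is an isomorphism, and
both $\lim C_n$ and $\lim^1C_n$ vanish. The same calculation applies to
$H\circ\Sigma$; call the resulting $\lim^1$ terms $C'_n$.

Now let $E=QY$. By \eqref{eqspec}, the object $E_n$ is the colimit of the
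$\Omega^{j-n}X_j$, and $\Sigma E_n\to E_{n+1}$ is the colimit over $j>n$
of the counits above. So \eqref{eqmilnor} gives a short exact sequence of
towers
\[
0\to C'_n\to H(E_n,n)\to K_n\to0.
\]
Since $\lim C'_n$ and $\lim^1C'_n$ vanish, we get isomorphisms $\hat
H(E)\iso\lim K_n\iso H(Y)$. Their composite is restriction along the unit
$X\to E_m$, which is $\rho_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intmain}]
The functors $Q\colon\aD\to\aM$ and $F\colon\aM\to\aD$ preserve colimits.
Composition with them therefore preserves theories, countable additivity,
and additivity. For a theory $K$ on $\aM$ we have $KQF\iso K$. For a
countably additive theory $H$ on $\aD$, the lemma gives $H\iso\hat HQ$.
Hence $HF\iso\hat H$, and $H\iso HFQ$, naturally in $H$. So composition
with $Q$ and composition with $F$ are inverse equivalences.
\end{proof}

The homotopy category of a stable presentable $\infty$-category satisfies
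Brown representability: every cohomological functor to $\Ab$ that takes
coproducts to products is representable \cite[Theorem~5.3.2]{NRS}. By the
Yoneda lemma, the category of additive cohomology theories on $\aM$ is
then $\Ho\aM$. This proves the corollary to Theorem~\ref{intmain}.

\section{Proof of Theorem~\ref{intcrit}}

Write $\aT=\SW(\aD)$. We show that each of the four conditions is
equivalent to the following one:
\begin{itemize}
\item[(v)] The functor $Q\colon\aT\to\Ho\aM$ is an equivalence.
\end{itemize}
Clearly (v) implies (iii), and (iii) implies (i) and (ii). We note for
use below that if $Q$ is faithful, then $F$ is fully faithful, because
$QF\iso\id$.

\begin{lem}
Each of \textup{(i)} and \textup{(ii)} implies \textup{(v)}.
\end{lem}

\begin{proof}
Assume (i). For each $Y$ in $\aT$ there is then a functor $K$ and a
natural isomorphism $\theta\colon\aT(-,Y)\iso KQ$. This has two immediate
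consequences. First, maps into $Y$ with the same image under $Q$ induce
the same map on $\aT(-,Y)$, so they are equal; thus $Q$ is faithful.
Second, if $\aT(FM,Y)=0$ for all $M$, then $K=0$, and so $Y=0$.

Now fix $Y$, and let $y=\theta(\id_Y)\in K(QY)$. By naturality,
$\theta(f)=K(Qf)(y)$. The isomorphism $\theta$ therefore factors as
\[
\aT(FM,Y)\to[M,QY]\to K(M),
\]
and $\aT(F-,Y)$ is a retract of a representable functor. Idempotents
split in $\Ho\aM$ \cite[3.2]{BN}, so $\aT(F-,Y)$ is represented by some
$N$, with a universal map $\epsilon\colon FN\to Y$. As $F$ is fully
faithful, $\epsilon$ induces a bijection on $\aT(FM,-)$ for every $M$. By
the second consequence above, its cone is zero. Thus $F$ is an
equivalence, and so is $Q$.

Under (ii), apply the same argument to the opposite categories, using the
homology theories $\aT(Y,-)$.
\end{proof}

\begin{lem}
Conditions \textup{(iv)} and \textup{(v)} are equivalent.
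\end{lem}

\begin{proof}
Suppose $\Sigma^n\iso F\Sigma^nQ$ on $\Ho\aD$. Two parallel maps in
$\Ho\aD$ with the same image under $Q$ have the same $n$-fold suspension.
Every pair of parallel maps in $\aT$ is a shift of a pair from $\Ho\aD$,
so $Q$ is faithful and $F$ is fully faithful. Every object of $\aT$ is a
shift of an object $FM$, so $F$ is essentially surjective. This proves
(v).

Conversely, assume (v). We claim that there are integers $a$ and $b$ with
the following properties, for all $X$ and $Y$ in $\aD$.
\begin{itemize}
\item[(a)] If $f,g\in[X,Y]$ agree in $\aT$, then $\Sigma^af=\Sigma^ag$.
\item[(b)] Every map $X\to Y$ in $\aT$ is represented by a map
$\Sigma^bX\to\Sigma^bY$.
\end{itemize}
If no $a$ works, choose a counterexample $f_a,g_a$ for each $a$. The maps
$\bigvee f_a$ and $\bigvee g_a$ have the same image under $Q$, because
$Q\colon\aD\to\aM$ preserves coproducts. They therefore agree in $\aT$,
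and hence after $a$ suspensions for some $a$. Composing with the
inclusion and projection of the $a$-th summand gives a contradiction. If
no $b$ works, choose a counterexample $f_b\colon X_b\to Y_b$ for each
$b$. By (v), there is a map $f\colon\bigvee X_b\to\bigvee Y_b$ in $\aT$
with $Qf=\bigoplus Qf_b$. It is represented after $b$ suspensions for
some $b$, and then so is its component $f_b$. This proves the claim.

By (v), there is a natural isomorphism $X\iso FQX$ in $\aT$. By (b), it
and its inverse are represented by maps between $\Sigma^bX$ and
$\Sigma^bFQX$. By (a), after $a$ further suspensions these maps are
independent of the choices, inverse to each other, and natural in $X$.
Thus $\Sigma^{a+b}\iso\Sigma^{a+b}FQ\iso F\Sigma^{a+b}Q$.
\end{proof}

This completes the proof of Theorem~\ref{intcrit}. The argument also
shows where to find exceptional theories. If $\ell(B)=\infty$, then for
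some $Y$ in $\aD$ the cohomology theory
\[
h^q(X,A)=\colim_j\,[\Sigma^j(B\amalg_AX),\Sigma^{j+q}Y]
\]
does not factor through the cotangent complex.

\section{Proof of Theorem~\ref{inttest}}

In this section we use loop objects in place of suspensions. Passing to
right adjoints, $\ell(B)\leq n$ holds if and only if $\Omega^n\iso
Z\Sigma^{-n}U$ on $\Ho\aD$. In that case every $n$-fold loop object is
trivial. Conversely, if $\Omega^n\simeq ZE$ for some functor
$E\colon\aD\to\aM$, then $E\simeq UZE\simeq\Sigma^{-n}U$, and so
$\ell(B)\leq n$.

\begin{proof}[Proof of Theorem~\ref{inttest}]
Take first $\aV=\Mod_R$ and $B=R$. The algebra $C^*(S^n;R)$ is
$\Omega^n(R\times R)$, so it is trivial if $\ell(B)\leq n$.

For the converse, let $\aV$ be $R$-linear, that is, equipped with a
colimit-preserving symmetric monoidal functor from $\Mod_R$. The tensor
product of $\oO$-algebras \cite[3.2.4.4]{HA} gives a functor
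\[
\Alg_\oO(\Mod_R)\times\Alg_\oO(\aV)\to\Alg_\oO(\aV)
\]
under which $R$ acts as the identity. For $J$ in
$\Alg_\oO(\Mod_R)_{R//R}$ and $X$ in $\aD$, define an object $J\odot X$
of $\aD$ as the pullback of
\[
J\otimes X\longrightarrow(J\otimes B)\times_BX\longleftarrow B.
\]
Then $I(J\odot X)\simeq IJ\otimes IX$, so $\odot$ preserves finite limits
in $J$. The definition also gives $(R\times R)\odot X\simeq X$, naturally
in $X$. Therefore
\[
\Omega^nX\simeq C^*(S^n;R)\odot X.
\]
If $C^*(S^n;R)$ is the zeroth object of a spectrum object $\{J_k\}$, then
$X\mapsto\{J_k\odot X\}$ is a lift of $\Omega^n$ through $Z$. So
$\ell(B)\leq n$.
\end{proof}

\begin{prop}\label{proprat}
If $\aV$ is $\bQ$-linear, then $\ell(B)\leq1$ for every $\oO$ and $B$.
\end{prop}

\begin{proof}
The augmented $E_\infty$ algebras $C^*(S^1;\bQ)$ and
$Z(\Sigma^{-1}\bQ)$ are both free on one class of degree $-1$, so the
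first is trivial. An algebra over any operad, including an operad in
$\aV$, can be tensored with an $E_\infty$ algebra. The preceding proof
therefore applies with $J$ ranging over augmented $E_\infty$
$\bQ$-algebras.
\end{proof}

\section{Proof of Theorem~\ref{inttriv}}

We first extract from triviality the vanishing of an Euler class. The
rest of the section shows that this vanishing makes a prime invertible.
For a spectrum $J$, let
\[
D_mJ=(\Conf_m(\bR^{n+1})_+\sma J^{\sma m})_{h\Sigma_m},
\]
where $\Conf_m$ is the ordered configuration space.

\begin{lem}\label{lemnull}
If $n\geq0$ and $J$ is a trivial non-unital $E_{n+1}$ ring spectrum, then
the structure map $D_mJ\to J$ is null for $m\geq2$.
\end{lem}

\begin{proof}
Let $\{J_k\}$ be a spectrum object with $J_0=J$. The underlying spectrum
of $J_k$ is $\Sigma^kJ$. The structure map is a natural transformation of
functors that preserve zero objects, so it commutes with the comparison
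maps for $\Omega$. It therefore factors as
\[
D_mJ\to\colim_k\Sigma^{-k}D_mJ_k\to\colim_k\Sigma^{-k}J_k\simeq J.
\]
The middle term is zero, as in Lemma~\ref{lemlin}.
\end{proof}

Fix a prime $p$ and $n\geq1$. Let $W$ be $n$ copies of the reduced
permutation representation of $\Sigma_p$, and let $N=\dim W=n(p-1)$.
Write $X_r=\Conf_p(\bR^{r+1})/\Sigma_p$. The dual $S^{-W}\to\bS$ of the
inclusion $S^0\to S^W$ induces the Euler class
\[
e\colon X_n^{-W}\to B\Sigma_p^{-W}\to\bS.
\]
The $p$-fold product on $\tilde C^*(S^n;\bS)=S^{-n}$ is equivariantly
dual to the diagonal $S^n\to S^n\sma S^W$. So the structure map
$D_pS^{-n}\to S^{-n}$ is $\Sigma^{-n}e$. The main step is the following
proposition.

\begin{prop}\label{propeuler}
Let $A$ be an $E_{n+1}$ ring spectrum with unit $\eta\colon\bS\to A$. If
$\eta\circ e$ is null, then $p$ is invertible in $\pi_0A$.
\end{prop}

We need one calculation of Cohen \cite[Theorems~5.2 and~5.3]{Cohen}: for
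$r\geq0$, the map
\begin{equation}\label{eqcohen}
H_i(X_r;\bF_p\otimes\sgn^r)\to H_i(\Sigma_p;\bF_p\otimes\sgn^r)
\end{equation}
is an isomorphism for $i\leq r(p-1)$, and its source vanishes for
$i>r(p-1)$. For $p=2$ this is the inclusion $\bR P^r\to\bR P^\infty$.

\begin{lem}\label{lemlift}
Let $Y$ be a CW complex with a map to $B\Sigma_p$. After localization at
$p$, the following hold.
\begin{enumerate}
\item If $\dim Y\leq N$, then $Y^{-W}\to B\Sigma_p^{-W}$ lifts to
$X_n^{-W}$.
\item If $\dim Y<N$, then $\Sigma^\infty_+Y\to\Sigma^\infty_+B\Sigma_p$
lifts to $\Sigma^\infty_+X_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The orientation character of $W$ is $\sgn^n$. By \eqref{eqcohen}, the
cofiber of $X_n^{-W}\to B\Sigma_p^{-W}$ has no mod $p$ homology in
degrees at most $0$. It is bounded below and of finite type, so it is
$p$-locally $0$-connected. The cells of $Y^{-W}$ have dimension at most
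$0$, which proves (i).

For (ii), take $r=n$ if $p=2$ or $n$ is even, and $r=n-1$ otherwise. In
both cases the coefficients in \eqref{eqcohen} are untwisted. In the
second case $H_i(\Sigma_p;\bF_p)$ vanishes for $r(p-1)<i<N$, since it is
concentrated in degrees congruent to $0$ or $-1$ modulo $2(p-1)$. So in
both cases $X_r\to B\Sigma_p$ is a mod $p$ homology isomorphism in
degrees less than $N$, and its stable cofiber is $p$-locally
$(N-1)$-connected. We obtain a lift to $X_r$, and hence to $X_n$.
\end{proof}

Let $G=C_p\subset\Sigma_p$. It acts freely on the unit sphere $S(W)$, and
the quotient $\Lambda=S(W)/G$ is a connected finite complex of dimension
$N-1$. Let
\[
t\colon\Sigma^\infty_+\Lambda\to\Sigma^\infty_+S(W)\to\bS
\]
be the transfer followed by the collapse map. For $x\in A^0(\Lambda)$ and
$v\in A_0(\Lambda)$, let $\langle x,v\rangle\in\pi_0A$ denote the
Kronecker pairing. All homology and cohomology here is unreduced.

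\begin{lem}\label{lemtransfer}
If $A$ is $p$-local and $\eta\circ e$ is null, then there is a class
$v\in A_0(\Lambda)$ with $\langle t,v\rangle=1$.
\end{lem}

\begin{proof}
We work in $\Fun(BG,\Sp)$, with $G$ acting trivially on $A$. Form
\[
K=S(W)\cup_{G\times S(W)}(G\times D(W)),
\]
where $D(W)$ is the unit disk and $G$ acts diagonally. This is a free
$G$-CW complex of dimension $N$. By Lemma~\ref{lemlift}(i), the composite
$(K/G)^{-W}\to\bS\to A$ is null. Equivalently, the equivariant map
\[
K_+\to S^0\to S^W\xrightarrow{\eta}A\sma S^W
\]
is null.

The projection $(K,S(W))\to(D(W),S(W))$ shows that the map $K_+\to S^W$
factors as
\[
K_+\to K/S(W)=G_+\sma S^W\xrightarrow{\pi}S^W,
\]
where $\pi$ collapses $G$. It also shows that the connecting map
$K/S(W)\to\Sigma S(W)_+$ is $\partial\pi$, where $\partial\colon
S^W\to\Sigma S(W)_+$ is the connecting map for the disk. Hence there is
an equivariant map $w\colon\Sigma S(W)_+\to A\sma S^W$ with
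$w\partial\pi\simeq\eta\pi$. On underlying spectra $\pi$ has a section,
so $w\partial\simeq\eta$ nonequivariantly.

After smashing with $S^{-W}$, the map $\partial$ becomes the map from
$\bS$ to the cofiber of $S^{-W}\to\bS$. This is the dual of the collapse
$\Sigma^\infty_+S(W)\to\bS$. By duality, $w$ is therefore an element of
$\pi_0(A\sma S(W)_+)^{hG}$ whose underlying class in $A_0(S(W))$ maps to
$1\in\pi_0A$. Since $S(W)$ is a finite free $G$-complex, the norm map
\[
A\sma\Lambda_+=(A\sma S(W)_+)_{hG}\to(A\sma S(W)_+)^{hG}
\]
is an equivalence. Its composite with the map to $A\sma S(W)_+$ is the
transfer. The preimage of $w$ is the required class $v$.
\end{proof}

The last part of the next proof is a descent on the exponent of $p$. It
is modeled on the argument of Mathew, Naumann, and Noel
\cite[Theorem~2.1]{MNN}, which uses an operation $\theta$ in Morava
$E$-theory; see \cite[\S4]{CSY} and \cite{Hahn} for related arguments.
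Here we pair with $v$ instead.

\begin{proof}[Proof of Proposition~\ref{propeuler}]
The $p$-completion of $A$ is an $E_{n+1}$ ring spectrum satisfying the
same hypothesis, and it is zero exactly when $p$ is invertible in
$\pi_0A$. So we assume that $A$ is $p$-complete and prove that $A=0$.
Choose $v$ as in Lemma~\ref{lemtransfer}, and let $u=\langle1,v\rangle$.

We first show that $p$ is nilpotent. The class $t-p$ in
$\pi^0(\Lambda_+)$ vanishes in $H^0(\Lambda;\bQ)$, because the covering
has degree $p$. It is therefore killed by a positive integer $c$. Pairing
with $v$ gives $c(1-pu)=0$. Since $p^2$ annihilates the mod $p$ Moore
spectrum, $pu$ acts nilpotently on $A/p$. Multiplication by $1-pu$ is
thus an equivalence on $A/p$, and hence on $A$. It follows that $c=0$ in
$\pi_0A$, and so $p^k=0$ for some $k\geq0$.

Next let $m$ be a positive integer that is zero in $\pi_0A$. Let
$P(m)\in\pi^0(B\Sigma_{p+})$ be the total power operation of the sphere
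spectrum applied to $m$. It is represented by the $p$-th cartesian power
of a set with $m$ elements. As a $G$-set, this power has $m$ fixed points
and $(m^p-m)/p$ free orbits. Therefore
\[
P(m)|_\Lambda=m+\frac{m^p-m}{p}\,t.
\]
Because $\eta$ is a map of $E_{n+1}$ ring spectra, the image of $P(m)$ in
$A^0(X_n)$ is the composite
\[
D_p\bS\xrightarrow{D_p(\eta\circ m)}D_pA\to A,
\]
which is zero since $\eta\circ m$ is null. By Lemma~\ref{lemlift}(ii),
the image of $P(m)$ in $A^0(\Lambda)$ is zero as well. Pairing with $v$
gives
\[
0=mu+\frac{m^p-m}{p}=\frac{m^p-m}{p}\qquad\text{in }\pi_0A.
\]
For $m=p^k$ with $k\geq1$, the right-hand side is $p^{k-1}$ times an
integer prime to $p$. So $p^k=0$ implies $p^{k-1}=0$, and by induction
$1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inttriv} and its corollary]
Suppose that $\tilde C^*(S^n;A)$ is trivial. The unit induces a map of
non-unital $E_{n+1}$ ring spectra $\tilde C^*(S^n;\bS)\to\tilde
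C^*(S^n;A)$. By Lemma~\ref{lemnull}, the composite $\eta\circ e$ is null
for every prime $p$. So $A$ is rational by Proposition~\ref{propeuler}.

Conversely, $\tilde C^*(S^n;\bQ)$ is trivial as a non-unital $E_\infty$
algebra, by the proof of Proposition~\ref{proprat}. If $A$ is rational,
then $\tilde C^*(S^n;A)$ is its tensor product with $A$. Functors that
preserve finite limits preserve trivial objects, so $\tilde C^*(S^n;A)$
is trivial.

For the corollary, passing to the augmentation ideal and forgetting the
$A$-module structure preserves limits. Triviality over $A$ therefore
implies triviality in the sense of the theorem. The converse follows by
extending scalars from $\bQ$ to $A$.
\end{proof}

\section{Proof of Theorems~\ref{intsharp} and~\ref{intlength}}

It remains to assemble the upper and lower bounds for $\oO=E_d$.
Theorem~\ref{intsharp} follows from Theorems~\ref{intcrit}
and~\ref{intlength} when $B\neq0$. When $B=0$ the category $\aD$ is zero,
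so $\ell(B)=0$ and Theorem~\ref{intcrit} again applies.

\begin{proof}[Proof of Theorem~\ref{intlength}]
For $d$ finite, Heuts and Land prove that $C^*(S^d;\bS)$ is trivial as an
augmented $E_d$ ring spectrum \cite[\S2.3]{HL}. So $\ell(B)\leq d$ by
Theorem~\ref{inttest}. If $B$ is rational, then so is every algebra under
$B$. We may then replace $\aV$ by its rationalization without changing
$\aD$, and $\ell(B)\leq1$ by Proposition~\ref{proprat}.

For the lower bounds, let $A$ be the spectrum of maps from the unit of
$\aV$ to $B$. This is an $E_d$ ring spectrum. The ring $\pi_0A$ acts on
$B$ by multiplication, so $A$ is zero, or rational, only if $B$ is.
Suppose that $\ell(B)\leq n<d$. Then $\Omega^n(B\times B)$ is trivial in
$\aD$. Taking augmentation ideals and then maps from the unit defines a
limit-preserving functor from $\aD$ to non-unital $E_{n+1}$ ring spectra.
It takes $\Omega^n(B\times B)$ to $\tilde C^*(S^n;A)$, which is therefore
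trivial. If $n=0$, then the product of $A$ is null by
Lemma~\ref{lemnull}, and so $B=0$. If $n\geq1$, then $B$ is rational by
Theorem~\ref{inttriv}.
\end{proof}

\begin{rem}
One might hope to replace the criterion of Theorem~\ref{inttest} by a
condition on the $\Sigma_m$-spaces $\oO(m)$ alone, such as the nilpotence
of Euler classes considered in \cite{HL}. This is impossible. Let $\oO'$
be the operad for monoids with an automorphism whose square is the
identity, and $\oO$ the operad for monoids with an anti-involution
$\iota$. In arity $m$, both are the free $\Sigma_m$-set $\Sigma_m\times
C_2^m$. The operad $\oO'$ maps to $E_1$, so Theorem~\ref{inttest} shows
that its stabilization length is always at most $1$.

For $\oO$, the product $J\otimes J\to J$ on an augmentation ideal is
$C_2$-equivariant, where the generator acts by $\iota$ on the target and
by $\iota\otimes\iota$ followed by the transposition on the source. The
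proof of Lemma~\ref{lemnull} shows that this map is equivariantly null
for a trivial algebra. For $C^*(S^n;\bF_2)$, on which $\iota$ acts
trivially, it is the nonzero element of $H^n(BC_2;\bF_2)$. Thus
$\ell(\bF_2)=\infty$ for $\oO$, and Theorem~\ref{intmain} fails without
additivity for $\bF_2$-algebras with anti-involution.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM}
M.~Basterra and M.~A. Mandell, \emph{Homology and cohomology of
$E_\infty$ ring spectra}, Math. Z. \textbf{249} (2005), 903--944;
arXiv:math/0407209.

\bibitem{BN}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated
categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{CSY}
S.~Carmeli, T.~M. Schlank, and L.~Yanovski, \emph{Ambidexterity in
chromatic homotopy theory}, Invent. Math. \textbf{228} (2022),
1145--1254.

\bibitem{Cohen}
F.~R. Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$},
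in: The homology of iterated loop spaces, Lecture Notes in Math. 533,
Springer, 1976, 207--351.

\bibitem{Francis}
J.~Francis, \emph{The tangent complex and Hochschild cohomology of
$\mathcal{E}_n$-rings}, Compos. Math. \textbf{149} (2013), 430--480.

\bibitem{Hahn}
J.~Hahn, \emph{Nilpotence in $E_n$ algebras}, arXiv:1707.00956.

\bibitem{HNP}
Y.~Harpaz, J.~Nuiten, and M.~Prasma, \emph{Tangent categories of algebras
over operads}, Israel J. Math. \textbf{234} (2019), 691--742.

\bibitem{Heuts}
G.~Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math.
(2) \textbf{193} (2021), 223--301.

\bibitem{HL}
G.~Heuts and M.~Land, \emph{Formality of $\mathbb{E}_n$-algebras and
cochains on spheres}, arXiv:2407.00790.

\bibitem{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{SAG}
J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of
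J.~P. May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem{NRS}
H.~K. Nguyen, G.~Raptis, and C.~Schrade, \emph{Adjoint functor theorems
for $\infty$-categories}, arXiv:1803.01664.

\bibitem{Sch}
S.~Schwede, \emph{Spectra in model categories and applications to the
algebraic cotangent complex}, J. Pure Appl. Algebra \textbf{120} (1997),
77--104.

\end{thebibliography}

\end{document}
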